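\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{\Psi_n}
\newcommand{\UC}{\mathcal{BT}_n}
\newcommand{\NC}{\mathcal{NC}_n}
\newcommand{\RF}{\mathcal{RF}_n}
\newcommand{\Conv}{\mathsf{Conv}}

\begin{document}

\title{On the Closedness and Scaling of the Constructible Region\\ of Projected Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact set in $\R^n$ has $2^n-1$ coordinate projections. The logarithms of their volumes form a vector, and the set $\Con$ of all such vectors is called the constructible region. Tan and Zeng showed that $\Con$ contains the nonuniform-cover cone and is not convex for $n\ge4$, and they asked whether membership in $\Con$ is decidable. Leader, Ran{\dj}elovi\'c and R\"aty determined the closed convex hull of $\Con$. They conjectured that $\Con$ is closed and that $\lambda\Con\subseteq\Con$ for every $\lambda>1$.

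We settle both conjectures and the decidability question. The attainable volume vectors form a closed semialgebraic set, so $\Con$ is closed and membership is decidable. The scaling conjecture is false for every $n\ge5$, and the only factors that work in all dimensions are the positive integers. In each fixed dimension, however, every sufficiently large factor works. This yields an exact, computable description of the convex hull of $\Con$. Finally, we show that the nonuniform-cover inequalities hold to first order at the origin, and that they define the largest cone contained in $\Con$.
\end{abstract}

\section{Introduction}

An \emph{object} is a compact set $T\subseteq\R^n$. For a nonempty $S\subseteq[n]$, write $T_S\subseteq\R^S$ for the projection of $T$ to the coordinates in $S$, and $|T_S|$ for its $|S|$-dimensional Lebesgue measure. The \emph{volume vector} of $T$ is $x(T)=(|T_S|)_{S\neq\emptyset}$. If $|T|>0$, all its entries are positive, and the \emph{log-projection vector} $\pi(T)=(\log_2|T_S|)_{S\ne\emptyset}$ lies in $\R^{2^n-1}$. Vectors of the form $\pi(T)$ are \emph{constructible}, and they make up the \emph{constructible region} $\Con$. We drop braces in subscripts, so that $x_{12}$ means $x_{\{1,2\}}$.

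Tan and Zeng \cite{TZ} raised two questions about this region.
\begin{enumerate}
\item Can membership in $\Con$ be decided by an algorithm?
\item What does $\Con$ look like as a subset of $\R^{2^n-1}$?
\end{enumerate}

The known answers to the second question compare $\Con$ with two polyhedral cones. The outer one, $\UC$, is defined by the \emph{uniform-cover inequalities} $k\pi_S\le\sum_j\pi_{A_j}$, where the sets $A_j\subseteq S$ cover each element of $S$ exactly $k$ times. Bollob\'as and Thomason \cite{BT} proved that $\Con\subseteq\UC$.

The inner one, $\NC$, is defined by the \emph{nonuniform-cover (NC) inequalities}. These have the form $\sum_j\pi_{A_j}\ge\sum_l\pi_{B_l}$. It is required that the pairs $(j,i)$ with $i\in A_j$ can be matched bijectively to the pairs $(l,i)$ with $i\in B_l$, in such a way that matched pairs have the same $i$ and satisfy $A_j\subseteq B_l$. Let $\RF$ be the polyhedral cone of vectors $\pi$ for which there are reals $f_{S,i}$ with
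\begin{equation}\label{eq:flower}
\pi_S=\sum_{i\in S}f_{S,i}\quad\text{for all }S,\qquad f_{S,i}\ge f_{S',i}\quad\text{whenever }i\in S\subseteq S'.
\end{equation}
These are the log-projection vectors of the \emph{rectangular flowers} of \cite{TZ}.

\begin{theorem}[Tan and Zeng \cite{TZ}]\label{thm:TZ}
For all $n$, $\NC=\RF\subseteq\Con$. For $n\le3$, $\Con=\UC$. For $n\ge4$, $\Con$ is not convex.
\end{theorem}

Leader, Ran{\dj}elovi\'c and R\"aty \cite{LRR} pointed out a gap in the original argument for non-convexity, and gave a proof based on the stability theorem of \cite{EFKY}. They also resolved the conjecture of \cite{TZ} that the convex hull $\Conv(\Con)$ equals $\UC$.

\begin{theorem}[Leader, Ran{\dj}elovi\'c and R\"aty \cite{LRR}]\label{thm:LRR}
The closure of $\Conv(\Con)$ is $\UC$, but $\Conv(\Con)$ is not closed for $n\ge4$. If $\pi$ is in the interior of $\UC$, then $t\pi\in\Con$ for all sufficiently large $t$.
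\end{theorem}

Their paper ends with two conjectures about $\Con$ itself, both of which appear to have remained open.

\begin{conjecture}[\cite{LRR}]\label{conj:closed}
$\Con$ is closed.
\end{conjecture}

\begin{conjecture}[\cite{LRR}]\label{conj:scale}
$\lambda\Con\subseteq\Con$ for every $\lambda>1$.
\end{conjecture}

\subsection{Our Results}

Although linear inequalities cannot describe $\Con$, polynomial inequalities in the volumes can. Let $X_n$ be the set of volume vectors of objects in $\R^n$, so that $\pi\in\Con$ if and only if $2^\pi:=(2^{\pi_S})_S\in X_n$. Our first result proves Conjecture~\ref{conj:closed} and answers the first question above.

\begin{theorem}[Finite description]\label{thm:finite}
The set $X_n$ is closed. Given $n$, one can compute finitely many integer polynomials and a Boolean condition on their signs that holds exactly on $X_n$. Consequently $\Con$ is closed, and it is decidable whether given rational volumes are attained by an object. For fixed $n$ this takes polynomial time.
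\end{theorem}

The proof replaces an arbitrary object by a union of boxes that uses at most $2^{n-1}$ intervals on each axis. From the finite description we deduce that Conjecture~\ref{conj:scale} is true for large factors.

\begin{theorem}[Scaling by large factors]\label{thm:large}
For every $n$ there is a computable number $\Lambda_n$ such that $\lambda\Con\subseteq\Con$ whenever $\lambda$ is a positive integer or $\lambda\ge\Lambda_n$.
\end{theorem}

The conjecture as stated is false, and the threshold cannot be made independent of $n$.

\begin{theorem}[Failure of scaling]\label{thm:fail}
\leavevmode
\begin{enumerate}
\item[(i)] If $n\ge5$ and $1<\lambda<2$, then $\lambda\Con\not\subseteq\Con$.
\item[(ii)] If $\lambda>0$ is not an integer, then $\lambda\Con\not\subseteq\Con$ for all sufficiently large $n$. When $\lambda-\frac12$ is an integer, $n\ge40\lambda e^{4\lambda}$ suffices.
\end{enumerate}
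\end{theorem}

Thus a factor $\lambda>0$ preserves constructibility in every dimension if and only if it is an integer. Part (ii) also shows that $\Lambda_n\ge(\frac14-o(1))\ln n$.

Theorem~\ref{thm:LRR} leaves open which boundary points of $\UC$ belong to $\Conv(\Con)$. The next result characterizes them.

\begin{theorem}[The convex hull]\label{thm:hull}
For $\pi\in\R^{2^n-1}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\pi\in\Conv(\Con)$;
\item[(b)] $t\pi\in\Con$ for some $t>0$;
\item[(c)] $t\pi\in\Con$ for all sufficiently large $t$.
\end{enumerate}
Moreover, $\Conv(\Con)$ is obtained from $\UC$ by deleting finitely many relatively open rational polyhedral cones from its boundary, and these cones can be computed from $n$.
\end{theorem}

Our last result concerns small multiples. Many NC inequalities fail on $\Con$ \cite{TZ}. We show that all of them hold to first order at the origin.

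\begin{theorem}[The region near the origin]\label{thm:local}
Let $n\ge2$. For every $\pi\in\Con$ there is $\rho\in\NC$ with
\[
\|\pi-\rho\|_\infty\le2(n+1)^2\,\|\pi\|_\infty^{\,n/(n-1)}.
\]
In particular, if $\pi$ is any vector such that $t\pi\in\Con$ for arbitrarily small $t>0$, then $\pi\in\NC$. Hence $\NC$ is the largest cone contained in $\Con$.
\end{theorem}

For $n\ge4$, the known chain of inclusions therefore takes the form
\[
\NC=\bigcap_{t>0}t\Con\ \subsetneq\ \Con\ \subsetneq\ \bigcup_{t>0}t\Con=\Conv(\Con)\ \subsetneq\ \UC ,
\]
and each of these sets has a finite, computable description.

\subsection{The Connection with Databases}

The motivation in \cite{TZ} was data generation \cite{AKL}, where one seeks a table whose projections have prescribed numbers of distinct rows. Replacing each row by a unit cube turns a table into an object, so the prescribed numbers must form a point of $X_n$. Theorem~\ref{thm:finite} makes this necessary condition decidable. Section~\ref{sec:counter} gives explicit nonlinear conditions as well, and Example~\ref{ex:two} exhibits cardinalities that these rule out although they pass every uniform-cover inequality.

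\subsection{Other Related Work}

The unweighted form of the complexes in Section~\ref{sec:finite} is well studied under the name of colored complexes. Walker \cite{Walker} investigated linear inequalities among the logarithms of their face numbers, and Frohmader \cite{Froh} characterized these numbers for three colors. Real weights allow us to bound the number of vertices, using a classical theorem of Richter \cite{Richter} from the theory of moment problems.

Theorems~\ref{thm:large} and~\ref{thm:fail} resemble the theorem of FitzGerald and Horn \cite{FH} on entrywise powers of positive semidefinite matrices. There, too, integer powers always work, large powers work in a fixed dimension, and non-integer powers fail in high dimension. We do not use their theorem. Unions of boxes of different dimensions, which appear in all our constructions, were already used in \cite{TZ,LRR}.

\section{Proof of Theorem~\ref{thm:finite}: A Finite Description}\label{sec:finite}

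We first describe volume vectors by finite data. Throughout this section, $N=2^{n-1}$.

\begin{definition}
A \emph{complex} $\Delta$ consists of finite sets $V_1,\dots,V_n$ and a set $\Delta_S\subseteq\prod_{i\in S}V_i$ for each nonempty $S\subseteq[n]$. We require that $\Delta_{\{i\}}=V_i$, and that $\sigma\in\Delta_S$ implies $\sigma|_A\in\Delta_A$ for all nonempty $A\subseteq S$. Given weights $w_i\colon V_i\to[0,\infty)$, define the vector $F_\Delta(w)$ by
\[
F_\Delta(w)_S=\sum_{\sigma\in\Delta_S}\ \prod_{i\in S}w_i(\sigma_i).
\]
\end{definition}

\begin{lemma}\label{lem:realize}
Every vector $F_\Delta(w)$ belongs to $X_n$.
\end{lemma}

\begin{proof}
For each $i$, choose pairwise disjoint compact intervals $I_{i,v}\subseteq[1,\infty)$, $v\in V_i$, where $I_{i,v}$ has length $w_i(v)$. Let $T$ be the union, over all $S$ and all $\sigma\in\Delta_S$, of the boxes
\[
B_\sigma=\prod_{i\in S}I_{i,\sigma_i}\times\{0\}^{[n]\setminus S}.
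\]
Fix $A$, and let $\sigma\in\Delta_S$. If $A\not\subseteq S$, the projection of $B_\sigma$ to $\R^A$ is null. If $A\subseteq S$, it equals the projection of $B_{\sigma|_A}$, and $\sigma|_A\in\Delta_A$. So, up to a null set, $T_A$ is the disjoint union of the boxes $\prod_{i\in A}I_{i,\sigma_i}$ with $\sigma\in\Delta_A$. Hence $|T_A|=F_\Delta(w)_A$.
\end{proof}

For the converse we use the following result. A proof is included in Appendix~\ref{app}.

\begin{lemma}[Richter \cite{Richter}]\label{lem:richter}
Let $\mu$ be a finite Borel measure on a compact set $Y\subseteq\R$, and let $g\colon Y\to\R^N$ be bounded and Borel. There is a nonnegative measure $\mu'$, supported on at most $N$ points of $Y$, with $\int g\,d\mu'=\int g\,d\mu$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Every $x\in X_n$ equals $F_\Delta(w)$ for some complex with $V_1=\dots=V_n=[N]$ and some weights $w$.
\end{lemma}

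\begin{proof}
Let $x=x(T)$. We keep the sets $T_S$ fixed and change the measures on the axes. For finite measures $\mu_i$ on $T_{\{i\}}$, write $\mu_S=\prod_{i\in S}\mu_i$. Start with each $\mu_i$ equal to Lebesgue measure, so that
\begin{equation}\label{eq:invariant}
\mu_S(T_S)=x_S\qquad\text{for all }S.
\end{equation}
We treat $i=1,\dots,n$ in turn. For each of the $N$ sets $S$ containing $i$, define
\[
g_S(s)=\mu_{S\setminus\{i\}}\big(\{y:(s,y)\in T_S\}\big),\qquad s\in T_{\{i\}},
\]
using the current measures, with the convention $g_{\{i\}}=1$. These functions are bounded and Borel, and they do not depend on $\mu_i$. By Fubini's theorem, $\mu_S(T_S)=\int g_S\,d\mu_i$. Lemma~\ref{lem:richter} lets us replace $\mu_i$ by a measure with at most $N$ atoms without changing any of these $N$ integrals. Sets not containing $i$ are unaffected, so \eqref{eq:invariant} still holds.

After the last step, let $V_i$ be the set of atoms of $\mu_i$, let $w_i$ give their masses, and put $\Delta_S=T_S\cap\prod_{i\in S}V_i$. This is a complex, because $T_S$ projects into $T_A$ for $A\subseteq S$. By \eqref{eq:invariant}, $F_\Delta(w)=x$. Finally, enlarge each $V_i$ to size $N$ by adding vertices of weight zero that occur only in $\Delta_{\{i\}}$.
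\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemmas~\ref{lem:realize} and~\ref{lem:reduce},
\begin{equation}\label{eq:union}
X_n=\bigcup_\Delta F_\Delta\big([0,\infty)^{nN}\big),
\end{equation}
where $\Delta$ ranges over the finitely many complexes with $V_1=\dots=V_n=[N]$.

Each set in this union is closed. Indeed, suppose that $F_\Delta(w^{(k)})\to x$. Since $F_\Delta(w)_{\{i\}}=\sum_vw_i(v)$, the sequence $w^{(k)}$ is bounded. Any subsequential limit $w$ is nonnegative and satisfies $F_\Delta(w)=x$. Thus $X_n$ is closed, and so is its preimage $\Con$ under the continuous map $\pi\mapsto2^\pi$.

The entries of $F_\Delta$ are integer polynomials, so \eqref{eq:union} is an explicit first-order formula over the ordered field $\R$. The Tarski--Seidenberg theorem (see \cite{BPR}) provides an algorithm that converts such a formula into an equivalent Boolean condition on the signs of finitely many integer polynomials. To test a rational vector, we evaluate these polynomials. For fixed $n$ they form a fixed list, so the test runs in polynomial time.
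\end{proof}

\section{Proof of Theorem~\ref{thm:large} and Theorem~\ref{thm:hull}}\label{sec:large}

The arguments in this section combine the finite description with closure under addition. The following lemma extends the doubling construction that \cite{TZ} gives for unions of unit cubes.

\begin{lemma}\label{lem:sum}
We have $0\in\Con$ and $\Con+\Con\subseteq\Con$.
\end{lemma}

\begin{proof}
The unit cube gives $0$. Let $2^\pi=F_\Delta(w)$ and $2^{\pi'}=F_{\Delta'}(w')$. Form a complex on the sets $V_i\times V_i'$ whose tuples on $S$ are $((\sigma_i,\sigma_i'))_{i\in S}$ with $\sigma\in\Delta_S$ and $\sigma'\in\Delta'_S$. Give the vertex $(v,v')$ the weight $w_i(v)w_i'(v')$. The resulting vector has entries $2^{\pi_S}2^{\pi_S'}$, and it lies in $X_n$ by Lemma~\ref{lem:realize}.
\end{proof}

Fix polynomials $p_1,\dots,p_q$ as in Theorem~\ref{thm:finite}, and write $p_j(x)=\sum_\alpha c_{j,\alpha}x^\alpha$. Let $\Lambda_n$ be the total number of their nonzero terms. Whether $t\pi\in\Con$ depends only on the signs of the exponential sums
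\begin{equation}\label{eq:expsum}
p_j(2^{t\pi})=\sum_\alpha c_{j,\alpha}\,2^{t\langle\alpha,\pi\rangle},\qquad j=1,\dots,q.
\end{equation}
A real exponential sum with $r$ terms either vanishes identically or has fewer than $r$ real zeros. (Divide by one exponential, differentiate, and apply Rolle's theorem and induction.) So for each $\pi$ there is a set $Z(\pi)\subseteq\R$ of at most $\Lambda_n$ points such that the truth of ``$t\pi\in\Con$'' is constant on every interval that avoids $Z(\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\pi\in\Con$. By Lemma~\ref{lem:sum}, $l\pi\in\Con$ for every integer $l\ge0$. Suppose that $\lambda>0$ and $\lambda\pi\notin\Con$, and write $\lambda=m+\theta$ with $m$ an integer and $0<\theta<1$.

For $l=0,\dots,m$ we have $(l+\theta)\pi\notin\Con$, since otherwise adding $(m-l)\pi$ would put $\lambda\pi$ in $\Con$. Therefore each of the $m+1$ disjoint intervals $[l,l+\theta]$ meets $Z(\pi)$. It follows that $\lambda<m+1\le\Lambda_n$.
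\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Assume (a), and write $\pi=\sum_ja_j\pi^{(j)}$ as a finite sum with $a_j>0$ and $\pi^{(j)}\in\Con$. If $ta_j\ge\Lambda_n$ for all $j$, then each $ta_j\pi^{(j)}$ is constructible by Theorem~\ref{thm:large}. So is their sum $t\pi$, by Lemma~\ref{lem:sum}. This gives (c), which implies (b). Assume (b), and choose an integer $m$ with $mt\ge1$. Then $\pi$ lies on the segment between the constructible vectors $0$ and $mt\pi$, which gives (a).

For the last statement, consider the hyperplanes $\langle\alpha-\alpha',\pi\rangle=0$, where $\alpha\ne\alpha'$ range over the exponent vectors occurring in $p_1,\dots,p_q$. The sign patterns of these linear forms divide $\R^{2^n-1}$ into finitely many cells, each a relatively open rational polyhedral cone.

In \eqref{eq:expsum}, group together the terms that have the same value of $\langle\alpha,\pi\rangle$. For large $t$, the sign of the sum is the sign of the total coefficient of the highest group whose total is nonzero. If there is no such group, the sum is zero. The groups and their order depend only on the cell of $\pi$. Thus (c) holds either on all of a cell or on none of it, and we can compute which.

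It follows that $\Conv(\Con)$ is a computable union of cells. Its closure is then also a computable union of cells, and it equals $\UC$ by Theorem~\ref{thm:LRR}. A convex set contains the interior of its closure, so the cells of $\UC$ missing from $\Conv(\Con)$ lie in the boundary of $\UC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}: The Region Near the Origin}\label{sec:local}

An object whose log-projection vector is small fills most of the product of its one-dimensional projections. We assign almost every missing point to a single axis, and read off the side lengths of a rectangular flower from this assignment.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\pi=\pi(T)$ and $\varepsilon=\|\pi\|_\infty$. If $\varepsilon>1$ we may take $\rho=0$, so assume $\varepsilon\le1$. Equip $\Omega=\prod_iT_{\{i\}}$ with the uniform probability measure, and put
\[
H_S=\{\omega\in\Omega:\omega|_S\notin T_S\},\qquad u_S=\sum_{i\in S}\pi_i-\pi_S.
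\]
Then $H_S\subseteq H_{S'}$ for $S\subseteq S'$. Also $\Pr(H_S)=1-2^{-u_S}$ and $0\le u_S\le(n+1)\varepsilon$. Since $0\le y-(1-e^{-y})\le y^2/2$ for $y\ge0$, we obtain
\begin{equation}\label{eq:taylor}
\Pr(H_S)\le(n+1)\varepsilon,\qquad 0\le u_S-\frac{\Pr(H_S)}{\ln2}\le\frac{\ln 2}{2}(n+1)^2\varepsilon^2.
\end{equation}

Partition $\Omega$ into sets $G_0,G_1,\dots,G_n$ as follows. Put $\omega$ in $G_i$ if $i$ is the least index with $\omega\notin H_{[n]\setminus\{i\}}$, and in $G_0$ if there is no such index.

The Loomis--Whitney inequality \cite{LW} states that, for measurable sets $C_i\subseteq\R^{[n]\setminus\{i\}}$, the points whose $n$ projections lie in the respective $C_i$ form a set of volume at most $\prod_i|C_i|^{1/(n-1)}$. Apply it with $C_i=\big(\prod_{j\ne i}T_{\{j\}}\big)\setminus T_{[n]\setminus\{i\}}$ and divide by $|\Omega|$. This gives
\begin{equation}\label{eq:bad}
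\Pr(G_0)\le\prod_{i=1}^n\Pr\big(H_{[n]\setminus\{i\}}\big)^{1/(n-1)}\le(n+1)^2\varepsilon^{n/(n-1)}.
\end{equation}

For $i\in S$, define
\[
f_{S,i}=\pi_i-\frac{\Pr(H_S\cap G_i)}{\ln2},\qquad\text{and let}\qquad\rho_S=\sum_{i\in S}f_{S,i}.
\]
These numbers satisfy the monotonicity condition in \eqref{eq:flower}, so $\rho\in\RF=\NC$ by Theorem~\ref{thm:TZ}. If $i\in[n]\setminus S$, then $H_S\subseteq H_{[n]\setminus\{i\}}$, so $H_S\cap G_i=\emptyset$. Hence
\[
\rho_S-\pi_S=u_S-\frac{\Pr(H_S)}{\ln2}+\frac{\Pr(H_S\cap G_0)}{\ln2}.
\]
By \eqref{eq:taylor} and \eqref{eq:bad}, this lies between $0$ and $\big(\frac{\ln2}2+\frac1{\ln2}\big)(n+1)^2\varepsilon^{n/(n-1)}$. The first factor is less than $2$, which proves the stated bound.

Now let $\pi$ be any vector with $t\pi\in\Con$ for some $t>0$. Apply the bound to $t\pi$ and divide by $t$. The distance from $\pi$ to $\NC$ is then at most $2(n+1)^2t^{1/(n-1)}\|\pi\|_\infty^{n/(n-1)}$. If $t$ can be taken arbitrarily small, then $\pi\in\NC$, because $\NC$ is closed. So every cone inside $\Con$ lies in $\NC$, and $\NC\subseteq\Con$ by Theorem~\ref{thm:TZ}.
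\end{proof}

\section{Counterexample Construction for the Scaling Conjecture}\label{sec:counter}

In this section we prove Theorem~\ref{thm:fail}. For each $\lambda$ it is enough to find a counterexample in one dimension $n_0$. Indeed, if an object in $\R^n$ realized $\lambda\pi(T\times[0,1]^{n-n_0})$, then its projection to the first $n_0$ coordinates would realize $\lambda\pi(T)$.

\subsection{A Nonlinear Inequality}

Homogeneous linear inequalities in $\pi$ cannot distinguish $\pi$ from $\lambda\pi$. We need an inequality in which volumes are added.

\begin{lemma}\label{lem:ineq}
Let $K\subseteq\R^n$ be an object of positive volume, and let $x=x(K)$. Let $2\le d<n$ and $B=[d]$, and let $J_1,\dots,J_d$ be nonempty subsets of $[n]\setminus B$. Put
\[
t_i=\frac{x_{\{i\}\cup J_i}}{x_{J_i}},\qquad y_i=\frac{x_{B\cup J_i}}{x_{J_i}}\qquad(i\in B).
\]
Then
\[
\sum_{i\in B}y_i-x_B\ \le\ \sum_{i\in B}t_i\prod_{j\in B\setminus\{i\}}x_j-\prod_{j\in B}x_j+\prod_{j\in B}(x_j-t_j).
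\]
For $d=2$ and $d=3$ this reads, respectively,
\begin{align}
x_{12}+t_1t_2&\ge y_1+y_2,\label{eq:two}\\
x_{123}+x_1t_2t_3+x_2t_1t_3+x_3t_1t_2&\ge y_1+y_2+y_3+t_1t_2t_3.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Fix $i\in B$ and write $J=J_i$. We first find a set $H_i\subseteq K_{\{i\}}$ with
\begin{equation}\label{eq:slab}
|H_i|=t_i\qquad\text{and}\qquad|\{p\in K_B:p_i\in H_i\}|\ge y_i.
\end{equation}
Note that $0<t_i\le x_i$, since $K_{\{i\}\cup J}\subseteq K_{\{i\}}\times K_J$. For $s\in K_{\{i\}}$, let $\varphi(s)$ be the $(d-1)$-dimensional volume of the section of $K_B$ at $p_i=s$. Let $\tau=\inf\{u\ge0:|\{\varphi>u\}|\le t_i\}$. Then $|\{\varphi>\tau\}|\le t_i\le|\{\varphi\ge\tau\}|$, so we can choose $H_i$ of measure $t_i$ with $\{\varphi>\tau\}\subseteq H_i\subseteq\{\varphi\ge\tau\}$. Every measurable $W\subseteq K_{\{i\}}$ satisfies $\int_W(\varphi-\tau)\le\int_{H_i}(\varphi-\tau)$, that is,
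\[
\int_W\varphi\le\int_{H_i}\varphi+\tau\,(|W|-t_i).
\]
For $z\in K_J$, let $W_z=\{s:(s,z)\in K_{\{i\}\cup J}\}$. The section of $K_{B\cup J}$ at $z$ lies in $\{p\in K_B:p_i\in W_z\}$, which has volume $\int_{W_z}\varphi$. Integrating over $z\in K_J$ gives
\[
x_{B\cup J}\le x_J\int_{H_i}\varphi+\tau\,(x_{\{i\}\cup J}-t_ix_J)=x_J\int_{H_i}\varphi.
\]
This proves \eqref{eq:slab}.

Now let $\nu(p)$ be the number of $i\in B$ with $p_i\in H_i$, and let $P=\prod_{i\in B}K_{\{i\}}\supseteq K_B$. By \eqref{eq:slab},
\[
\sum_{i\in B}y_i-x_B\le\int_{K_B}(\nu-1)\le\int_P\max(\nu-1,0)=\int_P\nu-|P|+|\{p\in P:\nu(p)=0\}|.
\]
The last three terms are the three terms in the statement.
\end{proof}

\subsection{A Counterexample in Dimension Five}

We construct objects for which \eqref{eq:three} is nearly tight and the relevant volumes are close to $1,2,3,4$. The third difference of the function $s\mapsto s^\lambda$ then supplies the obstruction.

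\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
Let $C=[0,1]^3$, and let $C_i=C+e_i$ be its translate by the $i$th unit vector. Put
\[
E_1=C\cup C_2\cup C_3,\qquad E_2=C\cup C_1\cup C_3,\qquad E_3=C\cup C_1\cup C_2.
\]
Each $E_i$ has volume $3$. Its projection to axis $i$ is $[0,1]$, and its projection to each other axis is $[0,2]$. For $0<\varepsilon<1$, define the object
\[
T=\big(E_1\times[0,1]\times\{0\}\big)\cup\big(E_2\times\{0\}\times[0,1]\big)\cup\big(E_3\times[0,\varepsilon]^2\big)\subseteq\R^5.
\]
We use Lemma~\ref{lem:ineq} with $J_1=\{4\}$, $J_2=\{5\}$ and $J_3=\{4,5\}$. For $x=x(T)$ we have $x_1=x_2=x_3=2$ and $x_{123}=4$. The other volumes we need are:
\[
\begin{array}{c|ccc|cc}
i&x_{J_i}&x_{\{i\}\cup J_i}&x_{\{1,2,3\}\cup J_i}&t_i&y_i\\\hline
1&1&1+\varepsilon&3+\varepsilon&1+\varepsilon&3+\varepsilon\\
2&1&1+\varepsilon&3+\varepsilon&1+\varepsilon&3+\varepsilon\\
3&\varepsilon^2&\varepsilon^2&3\varepsilon^2&1&3
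\end{array}
\]
For the first row, up to null sets, $T_{14}=[0,1]^2\cup([1,2]\times[0,\varepsilon])$ and $T_{1234}=(E_1\times[0,1])\cup(C_1\times[0,\varepsilon])$. The second row is symmetric. In the third row, only the last piece of $T$ contributes positive volume.

Suppose that $\lambda\pi(T)$ is constructible. An object realizing it has all these volumes and ratios raised to the power $\lambda$. So \eqref{eq:three} gives
\begin{equation}\label{eq:eps}
4^\lambda+2^\lambda\big(2(1+\varepsilon)^\lambda+(1+\varepsilon)^{2\lambda}\big)\ge2(3+\varepsilon)^\lambda+3^\lambda+(1+\varepsilon)^{2\lambda}.
\end{equation}
As $\varepsilon\to0$, the left side minus the right side tends to
\[
4^\lambda-3\cdot3^\lambda+3\cdot2^\lambda-1=\lambda(\lambda-1)(\lambda-2)\int_{[0,1]^3}(1+s_1+s_2+s_3)^{\lambda-3}\,ds,
\]
which is negative for $1<\lambda<2$. Hence \eqref{eq:eps} fails for small $\varepsilon$, and then $\lambda\pi(T)\notin\Psi_5$.
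\end{proof}

\begin{example}
For $\lambda=3/2$ and $\varepsilon=10^{-3}$, the left side of \eqref{eq:eps} is less than $16.51$ and the right side is greater than $16.59$.
\end{example}

\subsection{Every Non-Integer Factor Fails}

We now work in $\R^{2k}$ and label the coordinates $1,\dots,k,1',\dots,k'$. For $J\subseteq[k]$, write $J'=\{j':j\in J\}$. Given $a>0$, let $P_i$ be the box with $1\le p_i\le1+a$, with $p_{i'}=0$, and with all other coordinates in $[0,1]$. Define
\[
T^{k,a}=[0,1]^{2k}\cup P_1\cup\dots\cup P_k.
\]
The projection of $P_i$ to $\R^S$ lies in the unit cube if $i\notin S$, and it is null if $i'\in S$. Otherwise it has volume $a$, and it meets the projections of the other pieces in null sets. Therefore
\begin{equation}\label{eq:petals}
|T^{k,a}_S|=1+a\cdot\#\{i\in[k]:i\in S,\ i'\notin S\}.
\end{equation}

\begin{example}\label{ex:two}
Apply \eqref{eq:two} with $J_1=\{1'\}$ and $J_2=\{2'\}$. If $\lambda\pi(T^{2,a})$ is constructible, then $(1+2a)^\lambda+1\ge2(1+a)^\lambda$. This is false for $0<\lambda<1$, by strict concavity. So the open segment between two points of $\Psi_4$ can miss $\Psi_4$ entirely. This is a proof of non-convexity that needs no stability theorem.

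With $a=24$, the numbers $x_S=5^{|S|}\,|T^{2,24}_S|^{1/2}$ are integers, are nondecreasing in $S$, and satisfy all uniform-cover inequalities. For them \eqref{eq:two} would read $175+25\ge125+125$, so no table has these projection sizes.
\end{example}

\begin{lemma}\label{lem:count}
Let $\lambda>0$, and suppose that $\lambda\pi(T^{k,a})$ is constructible. Put $\beta=(1+a)^\lambda-1$. Then for all integers $1\le r\le k$ and $m\ge0$,
\[
(1+ar)^\lambda\le\sum_{j=0}^m\binom rj\beta^j+\Big(\frac rk\Big)^{m+1}(1+ak)^\lambda.
\]
\end{lemma}

\begin{proof}
Let $K$ realize $\lambda\pi(T^{k,a})$, and put $Q=K_{[k]}$. By \eqref{eq:petals},
\[
|Q|=(1+ak)^\lambda,\qquad|K_{\{j\}}|=1+\beta,\qquad|K_{\{j'\}}|=|K_{\{j,j'\}}|=1.
\]
For $z\in K_{\{j'\}}$, let $W_j(z)=\{s:(s,z)\in K_{\{j,j'\}}\}$. The average length of $W_j(z)$ is $1$, so the set $Z_j$ of those $z$ with $|W_j(z)|\ge1$ has positive measure.

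Let $I\subseteq[k]$ have size $r$, and let $J=[k]\setminus I$. We have
\[
K_{[k]\cup J'}\subseteq K_I\times\prod_{j\in J}K_{\{j,j'\}}.
\]
By \eqref{eq:petals}, both sides have volume $(1+ar)^\lambda$, so they differ by a null set. Every section of the left side obtained by fixing the coordinates in $J'$ lies in $Q$. Hence, by Fubini's theorem, for almost every $(z_1,\dots,z_k)\in\prod_jK_{\{j'\}}$ the set $Q$ contains almost all of $K_I\times\prod_{j\in J}W_j(z_j)$. Choose a point of $\prod_jZ_j$ for which this holds for every $I$ of size $r$. Then choose $W_j\subseteq W_j(z_j)$ of measure exactly $1$.

For $p\in\prod_{j\in[k]}K_{\{j\}}$, let $\sigma(p)=\{j:p_j\notin W_j\}$. We have shown that
\begin{equation}\label{eq:lower}
|\{p\in Q:\sigma(p)\subseteq I\}|\ge(1+ar)^\lambda\qquad\text{whenever }|I|=r.
\end{equation}
Now average \eqref{eq:lower} over a uniformly random $I$ of size $r$. The points with a given value $\sigma(p)=\sigma$ have volume $\beta^{|\sigma|}$. So the points with $|\sigma(p)|\le m$ contribute at most $\sum_{j\le m}\binom rj\beta^j$. A fixed set with more than $m$ elements lies in $I$ with probability at most $(r/k)^{m+1}$. So the remaining points contribute at most $(r/k)^{m+1}|Q|$.
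\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii)]
Write $\lambda=m+\theta$ with $m\ge0$ an integer and $0<\theta<1$. Choose integers
\[
r>\lambda\,(2e^{2\lambda})^{1/\theta},\qquad s\ge2^{1/(1-\theta)},
\]
and put $k=sr$, $a=1/\lambda$ and $u=r/\lambda$. Then $u>1$ and $\beta=(1+1/\lambda)^\lambda-1<e-1<2$, so
\[
\sum_{j=0}^m\binom rj\beta^j\le\sum_{j=0}^m\frac{(2\lambda u)^j}{j!}\le e^{2\lambda}u^m.
\]
Also $1+ak=1+su\le s(1+u)$. Suppose that $\lambda\pi(T^{k,a})$ is constructible. Dividing the inequality of Lemma~\ref{lem:count} by $(1+u)^\lambda$ gives
\[
1\le e^{2\lambda}u^{-\theta}+s^{-(1-\theta)}<\tfrac12+\tfrac12,
\]
a contradiction. Thus $\lambda\Psi_{2k}\not\subseteq\Psi_{2k}$.

For $\theta=\frac12$ we may take $s=4$ and $r=\lfloor4\lambda e^{4\lambda}\rfloor+1$. Then $2k=8r\le40\lambda e^{4\lambda}$.
\end{proof}

\section{Final Remarks}

Conjecture~\ref{conj:scale} holds for $n\le3$, where $\Con$ is a cone, and fails for $n\ge5$. We have not decided the case $n=4$.

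The descriptions in Theorems~\ref{thm:finite} and~\ref{thm:hull} come from quantifier elimination, and we do not list the inequalities they involve. For the same reason, our value of $\Lambda_n$ is likely to be far from optimal. It would be interesting to know whether the best threshold grows logarithmically, as our lower bound does, or linearly, as the threshold for matrices in \cite{FH} does.

\appendix
\section{Appendix (Proof of Lemma~\ref{lem:richter})}\label{app}

The following argument is standard. Among the Borel sets $Y'\subseteq Y$ of full measure, choose one for which the linear span $L$ of $g(Y')$ has least dimension. Let $C\subseteq L$ be the set of finite nonnegative combinations of points of $g(Y')$, and let $b=\int g\,d\mu$. Then $b\in L$.

Suppose that $b\notin C$. Separating $b$ from the convex cone $C$ inside $L$ gives a nonzero linear functional $\phi$ on $L$ with $\phi\ge0$ on $C$ and $\phi(b)\le0$. The function $\phi\circ g$ is nonnegative on $Y'$ and has integral $\phi(b)\le0$, so it vanishes almost everywhere. Then $\{y\in Y':\phi(g(y))=0\}$ has full measure, and its image spans a proper subspace of $L$. This contradicts the choice of $Y'$.

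Hence $b\in C$. By Carath\'eodory's theorem for cones, $b=\sum_jw_jg(y_j)$ with $w_j\ge0$ and at most $N$ points $y_j\in Y'$. The measure $\mu'$ that gives mass $w_j$ to $y_j$ has the required property. \qed

\end{document}
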